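# A short proof of the classification of record-setters in Stern's sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keramatipour and Shallit determined all indices at which Stern's diatomic sequence reaches a new maximum. We give a short, self-contained proof of their theorem. It rests on one exact formula: the Stern value of an odd $k$-bit number is $F_{k+1}$ minus a positive cost for each pair of equal adjacent interior bits. The proof uses only elementary facts about Fibonacci and Lucas numbers, and it also accounts for the cases with fewer than 12 bits.

## 1. Introduction

Stern's sequence [8] is defined by $a(0)=0$, $a(1)=1$ and
$$a(2N)=a(N),\qquad a(2N+1)=a(N)+a(N+1)\qquad(N\ge1).$$
An index $v$ is a *record-setter* if $a(N)<a(v)$ for all $N<v$. For a binary word $x$, we write $[x]$ for the integer it represents and $x^c$ for its $c$-fold repetition. We write $F_t$ and $L_t$ for the Fibonacci and Lucas numbers.

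**Theorem (Keramatipour and Shallit [2]).** *The record-setters below $32$ are $0,1,3,5,9,11,19,21$. For $k\ge6$, the $k$-bit record-setters have the following binary expansions, in increasing order.*

*If $k=2n$:*

- $100\,(10)^c\,0\,(10)^{n-3-c}\,11$, *for* $0\le c\le n-3$;
- $(10)^b\,0\,(10)^{n-b-1}\,1$, *for* $1\le b\le\lfloor n/2\rfloor$;
- $(10)^{n-1}\,11$.

*If $k=2n+1$:*

- $1000\,(10)^{n-2}\,1$;
- $100100\,(10)^{n-4}\,011$, *present only if* $k\ge13$;
- $100\,(10)^c\,0\,(10)^{n-2-c}\,1$, *for* $1\le c\le\lceil n/2\rceil-1$;
- $(10)^b\,0\,(10)^{n-b-1}\,11$, *for* $1\le b\le n-1$;
- $(10)^n\,1$.

*In particular, for $k\ge12$ there are $\lfloor 3k/4\rfloor-(-1)^k$ record-setters with $k$ bits.*

In [2, Theorem 1.1] the lists are stated for $k\ge12$, and the cases $k<12$ are given in a table. The statement above includes that table, which we write out in Section 5.

**Previous work.** Lucas [6] observed that the largest value of $a$ on the $k$-bit numbers is $F_{k+1}$. Proofs were given by Lehmer [4] and Lind [5]. Lansing [3] found the second and third largest values. Paulin [7] used continuants to show that the largest values are the numbers $F_{k+1}-F_iF_j$ with $i,j\ge0$ and $i+j=k-2$. Defant [1] studied maxima on certain shorter intervals.

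To our knowledge, the only previous proof of the theorem is the one in [2]. It develops a calculus of hyperbinary representations and three matrix orders on words. It then excludes subwords through more than a dozen explicit matrix comparisons. Separate estimates follow for words with two, three, four and five blocks $100$, and for words beginning with $1000$. Lengths below 12 are checked directly.

**What is new.** The theorem is due to [2], and our contribution is the proof. The loss formula of Section 3 follows directly from the definition of $a$ and holds for every word. It replaces the hyperbinary calculus and all the matrix comparisons. Because its terms are positive, a bound on its first two or three terms excludes all continuations of a word at once. Even and odd lengths are treated together until the last step, and the only values we inspect are $a(0),\dots,a(31)$.

Some ingredients have precedents. Excluding $11$ and then counting surplus zeros is also the plan of [2]. The one-defect case of our formula, a monotonicity principle related to our property (T), and the comparison in Step 3 appear in terms of continuants in [7]. We use no result from either paper.

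## 2. Fibonacci and Lucas numbers

Let $F_0=0$, $F_1=1$ and $F_{t+1}=F_t+F_{t-1}$ for all $t\in\mathbb Z$. Put
$$L_t=F_{t+1}+F_{t-1}=F_{t+2}-F_{t-2}.$$
Since $F_{-t}=(-1)^{t+1}F_t$ and $L_{-t}=(-1)^tL_t$, we have two monotonicity rules.

- **(M1)** $F_t$ for even $t$, and $L_t$ for odd $t$, are strictly increasing functions of $t$.
- **(M2)** $F_t$ for odd $t$, and $L_t$ for even $t$, are positive and strictly increasing functions of $|t|$.

We use three standard identities. They hold for all integers $s,t$ and follow from Binet's formulas:
$$5F_sF_t=L_{s+t}-(-1)^sL_{t-s},\qquad L_sF_t=F_{s+t}+(-1)^sF_{t-s},\tag{1}$$
$$L_{s+t-2}=L_sF_t-L_{s-2}F_{t-2}.\tag{2}$$
We also use
$$F_{s+t-2}\le F_sF_t\le F_{s+t-1}\qquad(s,t\ge1),\tag{3}$$
which is clear for $t=1,2$ and follows for larger $t$ by induction. The linear identities among shifts of $F$ and $L$ used below can each be checked at two consecutive indices.

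## 3. The loss formula

Let $w=w_1\cdots w_m$ be a binary word with $m\ge1$. A *defect* of $w$ is a position $i\in\{1,\dots,m-1\}$ such that $w_i=w_{i+1}$. Let $D$ be the set of defects.

**Lemma.** *There are positive integers $d_1,\dots,d_m$ such that*
$$d_t=F_t-\sum_{i\in D,\ i<t}d_iF_{t-i-3}\qquad(1\le t\le m)\tag{4}$$
*and*
$$a([1w1])=F_{m+3}-\lambda(w),\qquad\text{where}\quad\lambda(w)=\sum_{i\in D}d_iF_{m-i}.\tag{5}$$
*Moreover, $d_{t+1}>d_t$ whenever $t\in D$.*

*Proof.* Start with $N=1$, append the letters of $w$ to $N$ one at a time, and follow the pair $(x,y)=(a(N),a(N+1))$. It starts at $(1,1)$. Appending $0$ gives $(x,x+y)$, and appending $1$ gives $(x+y,y)$. Thus each letter overwrites one entry with the sum, and equal letters overwrite the same side.

After $t\ge1$ letters, let $p_t$ be the entry just written and $q_t$ the other entry. Put $d_t=p_t-q_t>0$. Then $(p_1,q_1)=(2,1)$, and
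$$(p_{t+1},q_{t+1})=\begin{cases}(p_t+q_t,\ p_t)&\text{if }t\notin D,\\ (p_t+q_t,\ q_t)=(p_t+q_t,\ p_t)-d_t\,(0,1)&\text{if }t\in D.\end{cases}$$
In the second case $d_{t+1}=p_t>d_t$.

The linear map $(p,q)\mapsto(p+q,p)$ sends $(F_s,F_{s-1})$ to $(F_{s+1},F_s)$, and $(0,1)=(F_0,F_{-1})$. By induction,
$$(p_t,q_t)=(F_{t+2},F_{t+1})-\sum_{i\in D,\ i<t}d_i\,(F_{t-i-1},F_{t-i-2}).$$
Subtracting the coordinates gives (4). Adding them at $t=m$ gives (5), because $a([1w1])=p_m+q_m$. ∎

We call $\lambda(w)$ the *loss* of $w$, and $d_iF_{m-i}$ the *cost* of the defect $i$. Every cost is positive, and by (4) it does not depend on later defects. For words of a fixed length, this gives:

**(T)** Deleting one or more defects from the end of the increasing list of defects strictly decreases the loss.

## 4. Proof of the theorem

The values $a(0),\dots,a(31)$ are
$$0,1,1,2,1,3,2,3,1,4,3,5,2,5,3,4,1,5,4,7,3,8,5,7,2,7,5,8,3,7,4,5,$$
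which proves the first assertion. Now fix $k\ge6$ and put $m=k-2\ge4$.

A positive even index repeats an earlier value, so only odd indices matter. By (5), the maximum of $a$ on odd $h$-bit numbers is $F_{h+1}$ for $h\ge3$. Hence the maximum of $a$ below $2^{k-1}$ is $F_k=F_{m+3}-F_{m+1}$.

The $k$-bit record-setters are therefore the numbers $[1w1]$, with $w$ of length $m$, such that
$$\lambda(w)<F_{m+1}\quad\text{and}\quad\lambda(w)<\lambda(w')\ \text{ for every earlier word }w'.\tag{6}$$
Here "earlier" means lexicographically smaller and of length $m$. We call such a $w$ a *record word*.

### Step 1. A record word begins with $0$ and contains no $11$.

If $w$ begins with $1$, its complement is earlier and has the same defects, hence the same loss. If $w=u11v$, then the word $u1010\cdots$ of length $m$ is earlier and has smaller loss by (T).

From now on we consider words that begin with $0$ and contain no $11$. Such a word alternates except at its defects, and every defect is an occurrence of $00$. So its defects $i<j<l<\cdots$ are odd, even, odd, and so on. Conversely, every such list in $\{1,\dots,m-1\}$ comes from exactly one such word.

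We name each word by its list of defects. For example, $(\,)=0101\cdots$ and $(1,4)=0010010101\cdots$. To compare two words, find the first position that is a defect of exactly one of them. The word with that defect is the earlier one, since it has $00$ where the other has $01$.

### Step 2. Two explicit losses.

A first defect $i$ is odd and has $d_i=F_i$. By (1),
$$\lambda(i)=F_iF_{m-i}=\tfrac15\,(L_m+L_{m-2i}).\tag{7}$$
If the first two defects are $1$ and $j$, then $j$ is even and $d_j=F_j-F_{j-4}=L_{j-2}$. By (1) again,
$$\lambda(1,j)=F_{m-1}+L_{j-2}F_{m-j}=F_m+F_{m+2-2j}.\tag{8}$$

### Step 3. A record word with at least two defects has first defect $1$.

Suppose the first two defects of $w$ are $i\ge3$ and $j$. Then $F_iF_{j-i-3}\le F_{j-4}$. Indeed, if $j-i\in\{1,3\}$ the left side is at most $0$, and otherwise (3) applies. So (4) gives $d_j\ge F_j-F_{j-4}\ge F_{j-1}$. By (3),
$$\lambda(w)\ge F_iF_{m-i}+F_{j-1}F_{m-j}\ge F_{m-2}+F_{m-3}=F_{m-1}=\lambda(1).$$
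The word with the single defect $1$ is earlier than $w$, so $w$ is not a record word.

### Step 4. A record word with at least three defects must be $(1,4,m-2)$, with $m$ odd and $m\ge11$.

Let $w$ be a record word whose first three defects are $1,j,l$. Thus $j$ is even and $l$ is odd. By (4) and (1),
$$d_l=F_l-F_{l-4}-L_{j-2}F_{l-j-3}=L_{l-2}-F_{l-5}-F_{l-2j-1}.$$
By (M1) we have $F_{l-2j-1}\le F_{l-5}$, and by (M2) we have $F_{l-6}>0$. Hence
$$d_l\ge L_{l-2}-2F_{l-5}=F_{l-1}+F_{l-6}>F_{l-1}.$$
By (3), *the third defect costs at least $F_{m-3}$*. Together with (8), this gives
$$\lambda(w)\ge F_m+F_{m+2-2j}+F_{m-3}.\tag{9}$$

If $j=2$, the right side of (9) equals $F_{m+1}$, contrary to (6).

If $j\ge6$, then $|m+2-2j|\le m-6$, because $j\le m-2$. So (9) gives
$$\lambda(w)\ge F_m-F_{m-6}+F_{m-3}\ge F_m+F_{m-6}=\lambda(1,4).$$
This also contradicts (6), since the word $(1,4)$ is earlier.

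Therefore $j=4$, so $l\ge5$ and $d_l=L_{l-2}-3F_{l-7}$. Put
$$r=m-l\ge1,\qquad\Delta=\lambda(1,4,l)-\lambda(1,2).$$
The word $(1,2)$ is earlier than $w$, so (6) and (T) require $\Delta<0$. By (8), $\lambda(1,2)-\lambda(1,4)=F_{m-2}-F_{m-6}=L_{m-4}$. Using (2) with $s=l-2$ and $t=r$, we obtain
$$\Delta=(L_{l-2}-3F_{l-7})F_r-L_{m-4}=L_{l-4}F_{r-2}-3F_{l-7}F_r.\tag{10}$$
Since $3F_{r-2}=F_r+F_{r-4}$ and $L_{l-4}-9F_{l-7}=2F_{l-10}$, this becomes
$$3\Delta=L_{l-4}F_{r-4}+2F_{l-10}F_r.$$
Here $L_{l-4}$ and $F_r$ are positive, and so is $F_{l-10}$ because $l$ is odd. Thus $\Delta<0$ forces $F_{r-4}<0$, which for $r\ge1$ means $r=2$. So $l=m-2$, the number $m$ is odd, and (10) reads
$$\lambda(1,4,m-2)-\lambda(1,2)=-3F_{m-9}.\tag{11}$$
By (M1), this is negative exactly when $m\ge11$.

Finally, a fourth defect could only be $m-1$. By the Lemma, its cost $d_{m-1}$ would exceed the cost $d_{m-2}\ge F_{m-3}$ of the third. We would then have $\lambda(w)>F_m+2F_{m-3}\ge F_m+F_{m-2}=\lambda(1,2)$, contrary to (6).

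### Step 5. Selecting the records.

The remaining candidates are, in increasing order,
$$(1,2),\ \ (1,4,m-2),\ \ (1,4),\ (1,6),\ \dots,\ \ (1),\ (3),\ (5),\ \dots,\ \ (\,).$$
All defects are at most $m-1$, and the second entry is present only for odd $m\ge11$.

The first candidate has loss $F_m+F_{m-2}$, which is less than $F_{m+1}$ because $m\ge4$. It follows that *a candidate is a record word exactly when its loss is smaller than that of every earlier candidate*. Necessity is clear. For sufficiency, let $w$ be such a candidate, so that $\lambda(w)<F_{m+1}$. Among all binary words of length $m$, the earliest one with loss at most $\lambda(w)$ satisfies (6). It is therefore a candidate, and so it must be $w$.

It remains to find the strict running minima of $\lambda$ along the list.

- **The word $(1,4,m-2)$.** When it is present, (T) and (11) give $\lambda(1,4)<\lambda(1,4,m-2)<\lambda(1,2)$. So it is a record word, and it does not affect which later candidates are.

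- **The words $(1,j)$.** The index $m+2-2j$ in (8) starts at $m-2$ and drops by $4$ at each step. If $m$ is even, (M1) shows that all of $j=2,4,\dots,m-2$ give record words. If $m$ is odd, we use (M2) and the fact that $|x|<|x+4|$ exactly when $x>-2$. The record words are then those with $m+2-2j>-2$, that is, $j\le(m+3)/2$. This bound is at most $m-1$, since $m\ge5$.

- **The words $(i)$.** By (T), the first of these has smaller loss than all earlier candidates. The index $m-2i$ in (7) also starts at $m-2$ and drops by $4$ at each step. If $m$ is odd, (M1) shows that all of $i=1,3,\dots,m-2$ give record words. If $m$ is even, (M2) shows that the record words are those with $m-2i>-2$, that is, $i\le m/2$.

- **The word $(\,)$.** It is the only candidate with loss $0$, so it is a record word.

Writing $j=2c+2$ and $i=2b-1$, we obtain the following expansions $1w1$.

| Defects of $w$ | $k=2n$ | $k=2n+1$ |
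|---|---|---|
| $(1,2c+2)$ | $100(10)^c0(10)^{n-3-c}11$, for $0\le c\le n-3$ | $100(10)^c0(10)^{n-2-c}1$, for $0\le c\le\lceil n/2\rceil-1$ |
| $(1,4,m-2)$ | none | $100100(10)^{n-4}011$, if $n\ge6$ |
| $(2b-1)$ | $(10)^b0(10)^{n-b-1}1$, for $1\le b\le\lfloor n/2\rfloor$ | $(10)^b0(10)^{n-b-1}11$, for $1\le b\le n-1$ |
| $(\,)$ | $(10)^{n-1}11$ | $(10)^n1$ |

For odd $k$, the case $c=0$ is $1000(10)^{n-2}1$. Taken in the order of the candidate list, these are exactly the lists in the theorem.

For $k=2n$, the number of entries is
$$(n-2)+\lfloor n/2\rfloor+1=\lfloor3k/4\rfloor-1.$$
For $k=2n+1\ge13$, it is
$$\lceil n/2\rceil+1+(n-1)+1=\lfloor3k/4\rfloor+1.$$
This completes the proof. ∎

## 5. Small cases and record values

For $6\le k\le11$, the lists in the theorem give the following numbers. Together with the positive record-setters below $32$, they make up the table in [2].

| $k$ | Record-setters |
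|---|---|
| 6 | 35, 37, 43 |
| 7 | 69, 73, 75, 83, 85 |
| 8 | 139, 147, 149, 165, 171 |
| 9 | 277, 293, 299, 331, 339, 341 |
| 10 | 555, 587, 595, 597, 661, 683 |
| 11 | 1109, 1173, 1189, 1195, 1323, 1355, 1363, 1365 |

The record values, which [2] gives in a different form, can be read off from (5), (7), (8) and (11).

| Defects of $w$ | $a([1w1])$ |
|---|---|
| $(1,j)$ | $2F_{k-1}-F_{k-2j}$ |
| $(1,4,k-4)$ | $2F_{k-1}-F_{k-4}+3F_{k-11}$ |
| $(i)$ | $F_{k+1}-F_iF_{k-2-i}$ |
| $(\,)$ | $F_{k+1}$ |

This also explains the threshold of 12 bits in [2]. For odd $k\ge9$, the value of the three-defect word differs from the first $k$-bit record value by $3F_{k-11}$. That difference is negative for $k=9$, zero for $k=11$, and positive from $k=13$ on.
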